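\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pO}{{\partial\Omega}}

\begin{document}
\title[Compressible convection at large Prandtl number]{Global well-posedness of three-dimensional compressible convection with arbitrary temperature contrast at large Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier--Stokes--Fourier system for an ideal gas with constant transport coefficients. The gas fills a container with no-slip walls, which are insulated or exchange heat by Newton's law. The viscosities and the Rayleigh number are arbitrary but fixed, and the heat conductivity is small. For nearly uniform initial pressure, we prove that the strong solution is global and uniformly bounded. The initial temperature and the exterior temperature may have arbitrarily large variations, and the initial velocity may be arbitrarily large in thermal units. No closeness to a steady state is required. The proof combines the damping of the pressure with a De Giorgi--Nash estimate for the temperature, which rests on a hidden structure of the flow generated at a no-slip wall. We also show that the infinite Prandtl number model is globally well posed for all data, and we justify it with a rate.
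\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Model and synopsis of related results}
A viscous, heat-conducting ideal gas in a gravitational potential $\phi$ obeys the Navier--Stokes--Fourier system
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\partial_s\rho+\dv(\rho v)=0,\\
&\rho(\partial_sv+v\cdot\nabla v)-Lv+\nabla P=-\rho\nabla\phi,\qquad P=\rho\theta,\\
&c_v\rho(\partial_s\theta+v\cdot\nabla\theta)+P\dv v=\kappa\Delta\theta+\mathbb S(\nabla v):\nabla v .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $v$ and the temperature $\theta$. We write
\[
\mathbb S(Z)=\mu(Z+Z^\top)+\lambda(\tr Z)I,\qquad L=\mu\Delta+(\lambda+\mu)\nabla\dv,\qquad c_p=c_v+1 .
\]
The constants satisfy $\mu,\kappa,c_v>0$ and $2\mu+3\lambda\ge0$. The container $\Omega$ is a smooth bounded domain of $\mathbb R^3$ or a periodic layer $\mathbb T^2\times(0,1)$. On its wall,
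\begin{equation}\label{BC}
v=0,\qquad \partial_n\theta=\beta(\theta_b-\theta).
\end{equation}
Here $\beta\ge0$ is a constant, and the exterior temperature $\theta_b\in C^\infty(\pO)$ is positive. A layer heated from below is the basic example.

The known global strong solutions of \eqref{NSF} in three dimensions are close, in some norm, to an equilibrium or to vacuum. Matsumura and Nishida \cite{MN} and Valli and Zaj\k{a}czkowski \cite{VZ} treated small perturbations and nearly constant wall temperatures. Hoff \cite{Hoff} and Huang and Li \cite{HL} constructed solutions of small energy, and Li \cite{Li} used a scaling-invariant smallness condition with vacuum at infinity. Steady convection near onset was constructed by Nishida, Padula and Teramoto \cite{NPT}; further references on the compressible B\'enard problem are given in \cite{Jiang}. Recent large-data results such as \cite{LS} are two-dimensional and use variable transport coefficients. Far from equilibrium there is a theory of weak solutions \cite{FN,FS}, whose constitutive assumptions exclude \eqref{NSF}. Large temperature variations are allowed in the low Mach number results of Alazard \cite{Al} and of Ju and Ou \cite{JO}, which are local in time.

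More is known in the Boussinesq approximation. There Wang \cite{W1,W2} justified the infinite Prandtl number limit, and proved eventual regularity at any Rayleigh number when the Prandtl number is large. That approximation presupposes a small temperature contrast. To the best of our knowledge, it has been open whether \eqref{NSF} has global strong solutions for large temperature contrast and large Rayleigh number, even at large Prandtl number. We answer this question when the Prandtl number is made large by taking $\kappa$ small.

Our starting point is the work of Zhao, Li, Liang and Zhai \cite{ZLLZ} on the compressible Oldroyd-B model without stress diffusion. In that model two undamped scalars act on the fluid only through a total pressure. They take this pressure as an unknown, exhibit its damping by means of an effective velocity, and then recover the remaining scalar from its own equation. The pressure has also been used as an unknown when $\kappa=0$; see \cite{DM} and, with large density variations, \cite{QSWX}. We apply this idea to the pair $(\rho,\theta)$, neither of which will be small or decaying.

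\subsection{The first main result}
Fix $\Phi\in C^\infty(\overline\Omega)$ and set $\kappa=\ep$, $\phi=\ep\Phi$. The Prandtl number is then $c_p\mu/\ep$. The Rayleigh number is proportional to $|\nabla\phi|/(\mu\kappa)=|\nabla\Phi|/\mu$, so it is independent of $\ep$ and arbitrary. In the thermal units $t=\ep s$, $v=\ep u$, the problem becomes
\begin{equation}\label{S}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\ep\rho\dot u-Lu+\ep^{-1}\nabla P=-\rho\nabla\Phi,\qquad P=\rho\theta,\\
&c_v\rho\dot\theta+P\dv u=\Delta\theta+\ep Q,\qquad Q=\mathbb S(\nabla u):\nabla u,\\
&u=0,\quad\partial_n\theta=\beta(\theta_b-\theta)\quad\text{on }\pO,
\end{aligned}\right.
\end{equation}
where $\dot f=\partial_tf+u\cdot\nabla f$. We denote by $\av f$ the mean of $f$ over $\Omega$, and put $\bar P(t)=\av{P(t)}$.

We call $(\rho_0,u_0,\theta_0)\in W^{1,6}\times H^2\times H^2$ \emph{admissible} if $\rho_0,\theta_0>0$ on $\overline\Omega$ and the boundary conditions hold. Let
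\[
\mathbb E_T=\{f\in C([0,T];H^2)\cap L^2(0,T;W^{2,6}):\ \partial_tf\in C([0,T];L^2)\cap L^2(0,T;H^1)\}.
\]
A \emph{strong solution} on $[0,T]$ is a solution with $\rho,\theta>0$, $\rho\in C([0,T];W^{1,6})$ and $u,\theta\in\mathbb E_T$.

Throughout, $\Omega,\mu,\lambda,c_v,\beta,\theta_b,\Phi$ are fixed, and all constants may depend on them. When $\beta>0$ we assume $c_v>1$. This means that the adiabatic exponent $c_p/c_v$ is less than $2$, which covers the physical range $(1,5/3]$.

\begin{theorem}\label{T1}
For every $M\ge1$ there are $\ep_0,C_*>0$ with the following property. Let $0<\ep\le\ep_0$, and let the admissible data satisfy
\begin{equation}\label{data}
M^{-1}\le\rho_0,\theta_0\le M,\qquad
\|\rho_0\|_{W^{1,6}}+\|(u_0,\theta_0)\|_{H^2}+\ep^{-1}\|\nabla(\rho_0\theta_0)\|_{L^2}\le M .
\end{equation}
Then \eqref{S} has a unique global strong solution. For all $t\ge0$, it satisfies $C_*^{-1}\le\rho,\theta\le C_*$ and
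\begin{equation}\label{bound}
\|\rho\|_{W^{1,6}}+\|\theta\|_{H^2}+\|u\|_{H^1}+\ep\|u\|_{H^2}+\ep^{-1}\|P-\bar P\|_{L^2}\le C_* .
\end{equation}
If $\beta>0$, then moreover
\begin{equation}\label{absorb}
\limsup_{t\to\infty}\big(\|\theta\|_{H^2}+\|\theta^{-1}\|_{L^\infty}+\|u\|_{H^1}\big)\le C_\infty,
\end{equation}
where $C_\infty$ depends on the mean density $\av{\rho_0}$, but not on $M$ or $\ep$.
\end{theorem}

\begin{remark}
One may take any $u_0,\theta_0\in H^2$ that satisfy the boundary conditions, with $\theta_0>0$, together with $\rho_0=P_0/\theta_0$ for a constant $P_0>0$. The theorem appears to be new even for insulated walls and $\Phi=0$. In that case it gives global solutions of \eqref{NSF} whose initial energy relative to every constant state is large.
\end{remark}

\begin{remark}
In the units of \eqref{NSF} the velocity is $O(\ep)$. Thus the Mach and Reynolds numbers are small, while the P\'eclet number is unrestricted. We make no claim for Prandtl numbers of order one. The coefficient $\beta$ can be arbitrarily large, but the Dirichlet condition for $\theta$ is not covered.
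\end{remark}

\subsubsection*{\bf Scheme of the proof of Theorem \ref{T1}}
The pressure satisfies
\begin{equation}\label{Peq}
c_v\dot P+c_pP\dv u=\Delta\theta+\ep Q .
\end{equation}
As in \cite{ZLLZ}, the coupling with the momentum equation damps it, here on the time scale $\ep$. We use this twice. It bounds $\nabla\rho$ in terms of $\nabla\theta$, and it forces
\[
c_p\bar P\dv u\approx\Delta\theta-\av{\Delta\theta}.
\]

In \cite{ZLLZ} the remaining scalar is controlled because $\nabla u$ is integrable in time. A convecting gas does not come to rest, so that step has to be replaced. The velocity is as large as $\nabla\theta$, and the maximum principle gives only a scale-invariant bound, which is not small. Subtracting $\nabla\theta$ from $c_p\bar Pu$, as is usual for low Mach number models \cite[\S8.8]{Lions}, does not remove the difficulty. The no-slip condition generates a flow of the same size.

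The main new observation is that
\[
c_p\bar Pu=\nabla\theta-\dv A+b,
\]
where $A$ is antisymmetric, $\|A\|_{L^\infty}\le C\|\theta\|_{L^\infty}$, and $b$ is of lower order. Drifts of the form $\dv A$ fall within the De Giorgi--Nash theory; see Osada \cite{Os}, and Friedlander and Vicol \cite{FV} for an application to a critical active scalar. We thus obtain a H\"older bound for $\theta$ that is independent of all higher norms. It makes the cubic terms subcritical in an energy estimate of Hoff's type \cite{Hoff}, and the estimates close for all time.

\subsection{The second main result}
Letting $\ep\to0$ in \eqref{S} leads to the infinite Prandtl number model
\begin{equation}\label{Lim}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad\rho\theta=\Pi(t),\\
&-Lu+\nabla q=-\rho\nabla\Phi,\qquad c_p\rho\dot\theta=\Delta\theta+\Pi'(t),
\end{aligned}\right.
\end{equation}
with the same boundary conditions and $\av q=0$. We consider solutions such that, on bounded time intervals,
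\begin{equation}\label{class}
\theta\in L^\infty H^2,\quad\partial_t\theta,\,q\in L^\infty L^2,\quad u\in L^\infty H^1_0,\quad\inf\theta>0,\quad\Pi\in W^{1,\infty}.
\end{equation}

\begin{theorem}\label{T2}
Let $P_0>0$ be a constant, and let $(P_0/\theta_0,u_0,\theta_0)$ be admissible. Then \eqref{Lim} has a unique global solution in the class \eqref{class} with $\theta(0)=\theta_0$ and $\Pi(0)=P_0$. The bounds in \eqref{class} are uniform in time. For every $T>0$ and small $\ep$, the solutions of \eqref{S} with the above data satisfy
\[
\sup_{[0,T]}\|\theta^\ep-\theta\|_{H^1}^2+\int_0^T\big(\|\theta^\ep-\theta\|_{H^2}^2+\|u^\ep-u\|_{H^1}^2\big)\,dt\le C_T\,\ep .
\]
\end{theorem}

\subsubsection*{\bf Scheme of the proof of Theorem \ref{T2}}
The solutions of Theorem \ref{T1} satisfy \eqref{Lim} up to errors of size $\ep^{1/2}$. One stability estimate then gives existence, uniqueness and the rate.

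\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\int$ for $\int_\Omega dx$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv A)_i=\partial_jA_{ij}$. We also put $a(u,w)=\int\mathbb S(\nabla u):\nabla w$, so that $a(w,w)\ge\mu\|\nabla w\|_2^2$ on $H^1_0$.

\subsection{Analysis tools in Sobolev spaces}
We use the Gagliardo--Nirenberg and Agmon inequalities
\begin{gather}
\|f\|_\infty\le C\|f\|_2^{1/4}\|f\|_{W^{1,6}}^{3/4},\qquad
\|\nabla f\|_6^2\le C\|f\|_\infty\|f\|_{W^{2,3}},\label{GN}\\
\|f\|_\infty^2+\|\nabla f\|_3^2\le C\|f\|_{H^1}\|f\|_{H^2},\label{Ag}
\end{gather}
and the embedding of $L^\infty L^2\cap L^2H^1$ into $L^{10/3}_{t,x}$ and $L^4L^3$.

\begin{lemma}[see \cite{ADN} and {\cite[Ch.~IV]{Galdi}}]\label{ell}
Let $1<p<\infty$ and $k\in\{0,1\}$.

{\rm(i)} If $\operatorname{Re}\nu\ge0$, the strongly elliptic operator $\mu\Delta+\nu\nabla\dv$ is an isomorphism from $W^{k+1,p}\cap W_0^{1,p}$ onto $W^{k-1,p}$.

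{\rm(ii)} If $\av g=0$, the Stokes problem
\begin{equation}\label{Stokes}
-\Delta w+\nabla\pi=F,\qquad\dv w=g,\qquad w|_\pO=0,\qquad\av\pi=0
\end{equation}
has a unique solution, and $\|w\|_{W^{k+1,p}}+\|\pi\|_{W^{k,p}}\le C(\|F\|_{W^{k-1,p}}+\|g\|_{W^{k,p}})$. Smooth data give smooth solutions.

{\rm(iii)} $\|f\|_{W^{2,p}}\le C\big(\|\Delta f\|_p+\|f\|_p+\|\partial_nf+\beta f\|_{W^{1-1/p,p}(\pO)}\big)$.
\end{lemma}

Let $(\varphi,\pi')$ solve \eqref{Stokes} with data $(\psi,0)$. Integration by parts shows that the solution of \eqref{Stokes} satisfies
\begin{equation}\label{dual}
\int w\cdot\psi=\int F\cdot\varphi-\int g\pi',\qquad\text{hence}\qquad
\|w\|_2\le C\big(\|F\|_2+\|g\|_{(H^1)^*}\big).
\end{equation}

\begin{lemma}[De Giorgi--Nash]\label{DGN}
Let $J=[t_0,t_1]$ with $|J|\le1$. Let $\mathsf a(t,x)$ be a measurable matrix, not necessarily symmetric, with $|\mathsf a|\le\Lambda$ and $\mathsf a\zeta\cdot\zeta\ge\Lambda^{-1}|\zeta|^2$. Suppose that $z\in L^2(J;H^1)\cap H^1(J;L^2)$ satisfies
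\[
\int\partial_tz\,\varphi+\int\mathsf a\nabla z\cdot\nabla\varphi=\int F_1\cdot\nabla\varphi+\int F_0\varphi\qquad\text{for all }\varphi\in H^1,
\]
and $\|z\|_{L^\infty L^\infty}+\|F_1\|_{L^{16}L^6}+\|F_0\|_{L^{16}L^2}\le\Lambda$. If $|J|=1$ or $\|z(t_0)\|_{C^{1/2}}\le\Lambda$, then $\|z(t_1)\|_{C^\alpha(\overline\Omega)}\le C$. The constants $\alpha,C>0$ depend only on $\Lambda$ and $\Omega$.
\end{lemma}

Away from the wall this is \cite[Ch.~V, Theorem 1.1]{LSU}. Near the wall it reduces to the same statement by flattening and even reflection, since the boundary condition is the natural one.

\subsection{Two consequences of the no-slip condition}
Let $L^{-1}$ be the inverse of $L$ with zero boundary values, and set $\mathcal T=\dv L^{-1}\nabla$. In the absence of a wall, $\mathcal T$ is multiplication by $(\lambda+2\mu)^{-1}$, and this produces the damping in \cite{ZLLZ}. The next lemma replaces that identity. Let $\mathbb W$ be $W^{1,6}$ modulo constants, with the norm $\|\nabla\cdot\|_6$.

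\begin{lemma}\label{semi}
The operator $\mathcal T$ is bounded on $\mathbb W$. There are $C_0,c_0>0$ such that $\|e^{-s\mathcal T}\|_{\mathbb W\to\mathbb W}\le C_0e^{-c_0s}$ for $s\ge0$.
\end{lemma}

\begin{proof}
Boundedness follows from Lemma \ref{ell}(i). Identify $\mathbb W$ with the functions of mean zero. The equation $(z+\mathcal T)f=g$ means
\[
zf+\dv w=g,\qquad Lw=\nabla f,\qquad w|_\pO=0 .
\]
For $z=0$ this is a Stokes problem, uniquely solvable by Lemma \ref{ell}(ii). For $z\ne0$ with $\operatorname{Re}z\ge0$, it is equivalent to
\[
f=z^{-1}(g-\dv w),\qquad\mu\Delta w+(\lambda+\mu+z^{-1})\nabla\dv w=z^{-1}\nabla g,
\]
which is uniquely solvable by Lemma \ref{ell}(i). So the spectrum of $\mathcal T$ is a compact subset of $\{\operatorname{Re}z>0\}$, and the decay follows from the Dunford integral.
\end{proof}

We now describe the Stokes flow driven by thermal expansion.

\begin{lemma}\label{drift}
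Let $\theta\in H^2$ with $\partial_n\theta\in L^\infty(\pO)$. Let $U$ solve \eqref{Stokes} with data $(F,\Delta\theta+g)$, where $F,g\in L^2$. Then
\[
U=\nabla\theta-\dv A+b,
\]
where $A\in H^1_0$ is an antisymmetric matrix depending linearly on $\theta$, and
\[
\|A\|_\infty\le C\|\theta\|_\infty,\qquad
\|b\|_6\le C\big(\|\theta\|_\infty+\|\partial_n\theta\|_{L^\infty(\pO)}+\|F\|_2+\|g\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $\Psi\in H^2$ be harmonic with $\Psi=\theta$ on $\pO$, and let $\delta(x)=\operatorname{dist}(x,\pO)$. The maximum principle and the interior gradient estimate give
\[
|\Psi|+\delta|\nabla\Psi|\le C\|\theta\|_\infty .
\]
Fix a smooth gradient field $\xi$ that equals $\nabla(\delta^2/2)$ near $\pO$. On $\pO$ we have $\xi=0$ and $\nabla\xi=n\otimes n$. Define
\[
A_{ij}=\xi_j\partial_i\Psi-\xi_i\partial_j\Psi,\qquad b=U-\nabla\theta+\dv A .
\]
Since $|\xi|\le C\delta$, the claims on $A$ hold. Using $\Delta\Psi=0$ and the symmetry of $\nabla\xi$, we find
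\begin{equation}\label{divA}
\dv A=\nabla(\xi\cdot\nabla\Psi)+(I-N)\nabla\Psi,\qquad N=(1-\dv\xi)I+2\nabla\xi .
\end{equation}
The matrix $N$ is smooth and symmetric, and $N=2n\otimes n$ on $\pO$.

We estimate $b$ by duality. Let $\psi\in C_c^\infty$ with $\|\psi\|_{6/5}\le1$, and let $(\varphi,\pi)$ solve \eqref{Stokes} with data $(\psi,0)$. By Lemma \ref{ell}(ii), embedding and trace,
\[
\|\varphi\|_{W^{2,6/5}}+\|\varphi\|_2+\|\pi\|_2+\|\pi\|_{L^1(\pO)}\le C .
\]
By \eqref{dual},
\[
\int U\cdot\psi=\int\nabla\theta\cdot\nabla\pi+\mathcal G,\qquad
\mathcal G=\int F\cdot\varphi-\int g\pi-\int_\pO\pi\,\partial_n\theta,
\]
and $\mathcal G$ obeys the required bound.

The field $\Delta\varphi=\nabla\pi-\psi$ is divergence free. It is therefore orthogonal to the gradients of $\theta-\Psi$ and $\xi\cdot\nabla\Psi$, both of which lie in $H^1_0$. Also $\int\dv A\cdot\nabla\pi=0$, because $A\in H^1_0$ is antisymmetric. With \eqref{divA}, these facts give
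\[
\int(U-\nabla\theta)\cdot\psi=\int\nabla\Psi\cdot\Delta\varphi+\mathcal G,\qquad
\int\dv A\cdot\psi=-\int(I-N)\nabla\Psi\cdot\Delta\varphi .
\]
Adding the two identities, we obtain
\[
\int b\cdot\psi=\mathcal G+\int\nabla\Psi\cdot\Delta(N\varphi)-\int\nabla\Psi\cdot\chi,\qquad
\chi=2\,\partial_kN\,\partial_k\varphi+(\Delta N)\varphi .
\]
On $\pO$ we have $\varphi=0$ and $n\cdot\partial_n\varphi=\dv\varphi=0$. Hence $N\varphi$ and its gradient vanish there, so $N\varphi\in H^2_0$. As $\nabla\Psi$ is harmonic, the first integral on the right is zero. Finally,
\[
\Big|\int\nabla\Psi\cdot\chi\Big|=\Big|\int_\pO\Psi\,\chi\cdot n-\int\Psi\dv\chi\Big|
\le C\|\Psi\|_\infty\|\chi\|_{W^{1,1}}\le C\|\theta\|_\infty .\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{T1}}

\subsection{Local well-posedness}

\begin{lemma}\label{local}
For $\ep>0$ and admissible data, \eqref{S} has a unique strong solution on some interval $[0,T]$. The time $T$ is bounded below in terms of $\ep$, the norm of the data in $W^{1,6}\times H^2\times H^2$, and the positive lower bounds of $\rho_0$ and $\theta_0$.
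\end{lemma}

\begin{proof}
We use the standard Lagrangian contraction. Let $X=y+\int_0^t\tilde u\,dt'$ be the flow, where $\tilde f=f\circ X$. Put $J=\det\nabla X$, $B=(\nabla X)^{-1}$ and $Z=\nabla\tilde u\,B$. Then $\tilde\rho=\rho_0/J$, and \eqref{S} is equivalent to
\begin{equation}\label{Lag}
\begin{aligned}
\ep\rho_0\partial_t\tilde u&=\dv\big[(J\mathbb S(Z)-\ep^{-1}\rho_0\tilde\theta I)B^\top\big]-\rho_0\nabla\Phi(X),\\
c_v\rho_0\partial_t\tilde\theta&=\dv(JBB^\top\nabla\tilde\theta)-\rho_0\tilde\theta\tr Z+\ep J\,\mathbb S(Z):Z .
\end{aligned}
\end{equation}
Since $X$ fixes $\pO$, the boundary conditions are $\tilde u=0$ and $JBB^\top\nabla\tilde\theta\cdot n=\beta(\theta_b-\tilde\theta)$.

Keep $\ep\rho_0\partial_t-L$ and $c_v\rho_0\partial_t-\Delta$ on the left, and write each right side as $\dv F+F_0$. In the second equation $F(0)=0$, and $F$ also enters the boundary flux. These linear problems are solvable in $\mathbb E_T$, uniformly for $T\le1$, with a bound in terms of the data and
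\begin{equation}\label{Fnorm}
\|F\|_{CH^1\cap L^2W^{1,6}}+\|\partial_tF\|_{L^2L^2}+\|F_0\|_{CL^2\cap L^2L^6}+\|\partial_tF_0\|_{L^{4/3}L^{3/2}} .
\end{equation}
To see this, solve the time-differentiated problem in $CL^2\cap L^2H^1\subset L^4L^3$ by Galerkin's method, integrate in time, and apply Lemma \ref{ell}.

For $f\in\mathbb E_T$, interpolation gives
\[
\Big\|\int_0^tf\Big\|_{L^\infty W^{2,6}}+\|\nabla f\|_{L^2L^\infty}+\|f-f(0)\|_{L^\infty(W^{1,3}\cap L^\infty)}\le CT^{1/4}\|f\|_{\mathbb E_T}.
\]
Also, $W^{1,6}$ is an algebra whose elements are multipliers of $H^1$. Consider a ball of $\mathbb E_T$ of radius $R$, with the prescribed initial values and $\tilde u|_\pO=0$. On it, \eqref{Fnorm} is at most $C_{\rm data}+C_RT^{1/4}$, and $(\tilde u,\tilde\theta)\mapsto(F,F_0)$ has Lipschitz constant $C_RT^{1/4}$. For large $R$ and small $T$ we obtain a contraction, with $\tilde\theta>0$ and $X$ a diffeomorphism of $\overline\Omega$. Every strong solution lies in such a ball for a short time, which gives uniqueness.
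\end{proof}

\subsection{The good unknowns and the ansatz}
Set
\[
q=\frac{P-\bar P}{\ep},\qquad d=\dv u,\qquad h=\frac{\dot\theta}{\theta},\qquad W=|\nabla u|+|q|,\qquad\Theta=\theta\bar P^{-1/c_p}.
\]
Then $\dot P=P(h-d)$, and the energy equation takes the two forms
\begin{equation}\label{heat}
P(c_vh+d)=\Delta\theta+\ep Q=c_pPh-\dot P .
\end{equation}
The departure from the limit dynamics is measured by
\[
Y=\Delta\theta-\av{\Delta\theta}-c_p\bar Pd,\qquad r=\frac{\dot P}{P}-\frac{\bar P'}{\bar P}.
\]
From \eqref{Peq} and $\bar P'=\av{\dot P+Pd}$ we get
\begin{equation}\label{Pdot}
c_v\dot P=Y+\av{\Delta\theta}+\ep(Q-c_pqd),\qquad c_v\bar P'=\av{\Delta\theta}+\ep\av{Q-qd}.
\end{equation}

\begin{lemma}\label{ident}
For a strong solution and any $w\in L^2H^1_0\cap H^1L^2$,
\begin{align}
\ep^2\frac d{dt}\int\rho\dot u\cdot w-\ep^2\int\rho\dot u\cdot\dot w+\ep a(\dot u,w)&=\int\dot P\dv w+\ep\mathcal N(w),\label{I1}\\
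\frac{\ep^2}2\frac d{dt}\int\rho|\dot u|^2+\ep a(\dot u,\dot u)&=\int\dot P\dv\dot u+\ep\mathcal N(\dot u),\label{I2}
\end{align}
where $|\mathcal N(w)|\le C(\|W\|_4^2+\|\rho u\|_2)\|\nabla w\|_2$. Moreover,
\begin{multline}\label{I3}
\frac{c_v}2\frac d{dt}\int Ph^2+\int Ph\dot d+\int\big[\nabla(\theta h)+(dI-\nabla u-\nabla u^\top)\nabla\theta\big]\cdot\nabla h+\beta\int_\pO\theta h^2\\
=-\int Ph^2\Big(\frac{c_v}2h+d\Big)+\ep\int(\dot Q+dQ)h .
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{Lag}, $\rho_0\partial_t^2\tilde u\in L^2H^{-1}$ and $\rho_0\partial_t^2\tilde\theta\in L^2(H^1)^*$. So we may differentiate the weak forms of \eqref{Lag} in time, and the product rules below follow by mollification in time. Since $\dv(JB^\top)=0$, the pressure $P/\ep$ may be replaced by $q$. We use $\partial_tJ=J\tr Z$ and $\partial_tB=-BZ$.

Test the first equation with $\ep\tilde w$ or $\ep\partial_t\tilde u$, and return to the variable $x$. This gives \eqref{I1} and \eqref{I2} with
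\[
\mathcal N(w)=\int\big[\mathbb S(\nabla u\nabla u)-(\mathbb S(\nabla u)-qI)(dI-\nabla u^\top)\big]:\nabla w-\int\rho\,(\nabla^2\Phi\,u)\cdot w .
\]
Here we used $\ep\dot q=\dot P-\bar P'$ and $\int\dv w=0$. Testing the second equation with $\tilde h=\partial_t\tilde\theta/\tilde\theta$ gives \eqref{I3}, because the pairing of $\rho_0\partial_t^2\tilde\theta$ with $\tilde h$ equals $\frac12\frac d{dt}\int Ph^2+\frac12\int Ph^3$.
\end{proof}

Define
\[
E=\int\big(\ep^2\rho|\dot u|^2+Pd^2+c_vPh^2\big),\qquad D=\ep\|\nabla\dot u\|_2^2+\|\nabla h\|_2^2,\qquad I_t=[(t-1)_+,t].
\]
By \eqref{S} and \eqref{data}, $E(0)$ is bounded in terms of $M$, uniformly for $\ep\le1$. Fix $R\ge16M^3$. If $\beta>0$, we take $R$ so large that
\begin{equation}\label{Rchoice}
2/R\le\theta_b\,(2MR)^{\pm1/c_v}\le R/2\quad\text{on }\pO .
\end{equation}
This is possible because $c_v>1$.

Until Subsection \ref{boot}, we suppose that the following holds on an interval $[0,T]$:
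\begin{gather}
R^{-1}\le\Theta\le R,\qquad\bar P/2\le P\le2\bar P,\tag{H1}\\
E(t)+\int_{I_t}\big(D+\|q\|_3^3\big)\le K,\tag{H2}\\
\|\nabla\rho\|_6+\|\theta\|_{H^2}\le K'.\tag{H3}
\end{gather}
The constants will be chosen in the order $R$, $K$, $K'$, $\ep_0$, so we must track their dependence.
\begin{itemize}
\item $C$ and $c$ may depend on $M$ and $R$, but \emph{not on $K$ or $K'$}.
\item $C_K$ may also depend on $K$.
\item The constant implicit in $\lesssim$ may depend on $M,R,K,K'$.
\end{itemize}
None of them depends on $\ep$ or $T$. We always take $\ep$ small in terms of $M,R,K,K'$.

The mean density $m=\av\rho\in[M^{-1},M]$ is conserved, and
\begin{equation}\label{mass}
m=\bar P^{c_v/c_p}\big\langle(P/\bar P)\,\Theta^{-1}\big\rangle .
\end{equation}
Therefore (H1) implies
\begin{equation}\label{Pbar}
(2MR)^{-1/c_v}\le\bar P^{1/c_p}\le(2MR)^{1/c_v},\qquad c\le\rho,\theta,P\le C .
\end{equation}
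The boundary condition then gives $|\partial_n\theta|+|\av{\Delta\theta}|\le C$.

We use the effective velocity
\[
G=u-L^{-1}\nabla q,\qquad LG=\rho\nabla\Phi+\ep\rho\dot u,
\]
and put $W_1=|q|+|\nabla(u-G)|$, so that $W\le W_1+|\nabla G|$. The unknown $G$ corresponds to the one in \cite{ZLLZ}. It goes back to Hoff's effective flux and to Haspot \cite{Ha}, and it was used with no-slip walls in \cite{SWZ}.

\begin{lemma}\label{first}
For $t\in[0,T]$,
\begin{gather}
\|W\|_p\le C\big(1+\|d\|_p+\ep\|\dot u\|_2\big),\qquad p=2,3,\label{a0}\\
\|u\|_{H^1}+\|q\|_2+\|\theta\|_{H^2}\le C(1+E^{1/2}),\label{a1}\\
\|G\|_{H^2}+\int_{I_t}\|G\|_{W^{2,6}}^2\lesssim1,\qquad\|u-G\|_{W^{2,6}}\lesssim\ep^{-1},\qquad\|W_1\|_\infty\lesssim\ep^{-3/4},\label{a2}\\
\|W\|_4^2+\int_{I_t}\|W\|_4^4\lesssim\ep^{-3/4},\qquad\int_{I_t}\|W\|_6^6\lesssim\ep^{-9/4}.\label{a3}
\end{gather}
In particular, $\|P-\bar P\|_\infty\lesssim\ep^{1/4}$.
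\end{lemma}

\begin{proof}
The momentum equation is the Stokes system
\begin{equation}\label{St2}
-\mu\Delta u+\nabla\big(q-(\lambda+\mu)d\big)=-\rho\nabla\Phi-\ep\rho\dot u,\qquad\dv u=d .
\end{equation}
Lemma \ref{ell}(ii) gives \eqref{a0}, and hence the bounds for $u$ and $q$ in \eqref{a1}.

Lemma \ref{ell}(i) gives
\[
\|G\|_{H^2}\le C(1+\ep\|\dot u\|_2),\qquad\|G\|_{W^{2,6}}\le C(1+\ep\|\nabla\dot u\|_2),\qquad\|W_1\|_p\le C\|q\|_p
\]
for $p=2,3$. By (H3), $\|q\|_{W^{1,6}}\lesssim\ep^{-1}$, so $\|u-G\|_{W^{2,6}}\lesssim\ep^{-1}$. Now \eqref{a2} follows from (H2) and \eqref{GN}.

For \eqref{a3}, combine $\|\nabla G\|_6\lesssim1$ with
\[
\|W_1\|_4^2\le\|W_1\|_2\|W_1\|_\infty,\qquad\|W_1\|_p^p\le\|W_1\|_3^3\|W_1\|_\infty^{p-3}\quad(p=4,6).
\]
Finally, $\ep\|Q\|_2\le C\ep\|W\|_4^2\le1$ for small $\ep$. So \eqref{heat} and Lemma \ref{ell}(iii) give the bound for $\theta$.
\end{proof}

\subsection{The damping of the pressure}

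\begin{lemma}\label{dens}
On $[0,T]$ we have $\|\nabla\rho\|_6\le C_K$.
\end{lemma}

\begin{proof}
Let $S\ge1$ be a constant, chosen below independently of $K$ and $K'$. We work on a window $[t_0,t_0+\ep S]\cap[0,T]$, with $\ep S\le1$. We use Lagrangian coordinates restarted at $t_0$, a device used for instance in \cite{MZ}. Let $X$ be the flow with $X(t_0)=\mathrm{id}$, and write $\tilde f=f\circ X$. The symbol $o(1)$ denotes quantities that tend to zero with $\ep$, uniformly in $t_0$ and $T$, for fixed $K$ and $K'$.

By \eqref{a2}, the time integral of $\|\nabla u\|_\infty$ over the window is $\lesssim\ep^{1/4}$, and that of $\|u\|_{W^{2,6}}$ is $\lesssim1$. Gronwall's inequality gives
\[
\|\nabla X-I\|_\infty=o(1),\qquad\|\nabla^2X\|_6\lesssim1 .
\]
Let $w=\ep(u-G)=L^{-1}\nabla P$. Then $\|w\|_{W^{2,6}}\lesssim1$ and $\|\nabla w\|_\infty=o(1)$. The chain rule therefore gives
\[
\nabla^2\tilde w=(\nabla^2w)\circ X+o(1),\qquad\nabla\tilde f=(\nabla f)\circ X+o(1)\qquad\text{in }L^6,
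\]
the latter for any $f$ with $\|\nabla f\|_6\lesssim1$.

Put $\sigma=\log\rho$. Since $\nabla P=P\nabla(\sigma+\log\theta)$ and $\|P-\bar P\|_\infty=o(1)$, we have
\[
L\tilde w=\bar P\,\nabla(\tilde\sigma+\log\tilde\theta)+o(1)\quad\text{in }L^6,\qquad\tilde w|_\pO=0 .
\]
By Lemma \ref{ell}(i),
\[
(\dv w)\circ X=\dv\tilde w+o(1)=\bar P\,\mathcal T(\tilde\sigma+\log\tilde\theta)+o(1)\qquad\text{in }\mathbb W .
\]
The continuity equation $\partial_t\tilde\sigma=-d\circ X$ thus becomes a damped equation in $\mathbb W$:
\[
\partial_t\tilde\sigma+\frac{\bar P}\ep\mathcal T\tilde\sigma=-\frac1\ep\big(\bar P\,\mathcal T\log\tilde\theta+o(1)\big)-(\dv G)\circ X .
\]
Its propagator is $\exp(-\ep^{-1}\int\bar P\,dt\;\mathcal T)$. By \eqref{a1}, $\|\nabla\log\tilde\theta\|_6\le C_K$. By \eqref{a2}, the last term has time integral $o(1)$ in $\mathbb W$. Lemma \ref{semi} and $\bar P\ge c$ give, on the window,
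\[
\|\nabla\sigma(t)\|_6\le C_0e^{-c(t-t_0)/\ep}\|\nabla\sigma(t_0)\|_6+C_K+o(1).
\]
Choose $S$ with $C_0e^{-cS}\le1/2$, and then $\ep$ so small that $o(1)\le1$. Iteration over $t_0=k\ep S$, $k=0,1,\dots$, proves the lemma.
\end{proof}

\begin{lemma}\label{defect}
Let $\omega=\|Y\|_2+\|r\|_2+\ep\|W\|_4^2+\ep\|\dot u\|_2$. For $t\in[0,T]$,
\[
\omega(t)\lesssim1,\qquad\int_{I_t}\omega^2\lesssim\ep,\qquad\int_{I_t}\|Y\|_3^3\lesssim\ep^{1/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{a1}, $\|Y\|_2\lesssim1$. By \eqref{Pdot}, $|\bar P'|\lesssim1$ and
\[
|Pr|=\big|\dot P-\bar P'-\ep q\bar P'/\bar P\big|\lesssim|Y|+\ep(1+W^2).
\]
In view of (H2) and \eqref{a3}, the first claim follows. The second reduces to $\int_{I_t}\|Y\|_2^2\lesssim\ep$.

Let $w$ solve \eqref{Stokes} with data $(0,Y)$, so that $\|w\|_{H^1}\le C\|Y\|_2$. For $\pi\in H^1$ of mean zero,
\[
\int Y\pi=-\int\nabla\theta\cdot\nabla\pi+\beta\int_\pO(\theta_b-\theta)\pi+c_p\bar P\int u\cdot\nabla\pi .
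\]
Hence \eqref{dual} gives $\|\partial_tw\|_2\lesssim1+\|\partial_t\theta\|_{H^1}+\|\partial_tu\|_2$. We have $\partial_t\theta=\theta h-u\cdot\nabla\theta$, and
\[
\|u\cdot\nabla\theta\|_{H^1}+\|u\cdot\nabla u\|_2+\|u\cdot\nabla w\|_2\lesssim\|u\|_{W^{1,4}}\lesssim\ep^{-3/8}.
\]
It follows that $\|\dot w\|_2\lesssim\|\nabla h\|_2+\|\nabla\dot u\|_2+\ep^{-3/8}$.

Insert $w$ in \eqref{I1}. By \eqref{Pdot} and $\av Y=0$,
\[
c_v\int\dot P\dv w\ge\|Y\|_2^2-C\ep\|W\|_4^2\|Y\|_2 .
\]
Young's inequality yields
\[
\frac1{2c_v}\|Y\|_2^2-\ep^2\frac d{dt}\int\rho\dot u\cdot w\lesssim\ep^2\big(\|\nabla\dot u\|_2^2+\|\nabla h\|_2^2+\|W\|_4^4+\ep^{-3/4}\big).
\]
Since $\ep^2|\int\rho\dot u\cdot w|\lesssim\ep$, integration over $I_t$ proves the second claim.

For the third, \eqref{Pdot}, $\dot P=P(h-d)$ and $\ep W_1\le1$ give
\[
|Y|\le C(W_1+V),\qquad V=1+|h|+|\nabla G|^2 .
\]
On $I_t\times\Omega$, the norm of $h$ in $L^{10/3}$ is $\lesssim1$ by (H2). The norm of $\nabla G$ in $L^\infty L^6\cap L^2L^\infty\subset L^8_{t,x}$ is $\lesssim1$ by \eqref{a2}. So $\iint V^{10/3}\lesssim1$. Distinguishing the cases $W_1\ge V$ and $W_1<V$, we get $|Y|^3\le C(W_1Y^2+|Y|^{1/2}V^{5/2})$. Consequently,
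\[
\iint|Y|^3\lesssim\ep^{-3/4}\iint Y^2+\Big(\iint Y^2\Big)^{1/4}\Big(\iint V^{10/3}\Big)^{3/4}\lesssim\ep^{1/4}.\qedhere
\]
\end{proof}

\subsection{Pointwise and H\"older estimates for the temperature}

\begin{lemma}\label{point}
On $[0,T]$ we have $\frac3{2R}\le\Theta\le\frac{2R}3$.
\end{lemma}

\begin{proof}
Let $\Theta_b=\theta_b\bar P^{-1/c_p}$. By \eqref{heat},
\[
c_p\rho\dot\Theta-\Delta\Theta=\bar P^{-1/c_p}(\ep Q+Pr),\qquad\partial_n\Theta=\beta(\Theta_b-\Theta).
\]
Let $z$ be either $(\Theta-R/2)_+$ or $(2/R-\Theta)_+$. Then $z(0)=0$, since $M^{-3}\le\Theta(0)\le M^3$. If $\beta>0$, then $2/R\le\Theta_b\le R/2$ by \eqref{Rchoice} and \eqref{Pbar}. Testing the equation with $z$ or $-z$ respectively gives
\[
\frac{c_p}2\frac d{dt}\int\rho z^2+\|\nabla z\|_2^2+\beta\int_\pO z^2\le C\omega\|z\|_2 .
\]
If $\beta>0$, the last two terms on the left control $c\|z\|_2^2$.

The same is true if $\beta=0$. In that case $\int(\frac{\ep^2}2\rho|u|^2+c_vP+\ep\rho\Phi)$ is conserved, so $|\bar P-\bar P(0)|\lesssim\ep$. Then \eqref{mass} gives $(4M^3)^{-1}\le\av{\Theta^{-1}}\le4M^3$. Since $R\ge16M^3$ and $\Theta^{-1}\le R$, we deduce
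\[
|\{\Theta\ge2/R\}|\ge\frac{|\Omega|}2,\qquad|\{\Theta\le R/2\}|\ge\frac{|\Omega|}{8M^3R}.
\]
Thus $z$ vanishes on a set of measure at least $c$, and Poincar\'e's inequality applies.

In both cases,
\begin{equation}\label{zdecay}
\frac d{dt}\int\rho z^2+c\int\rho z^2\le C\omega^2 .
\end{equation}
Lemma \ref{defect} gives $\|z\|_2^2\lesssim\ep$ on all of $[0,T]$. By \eqref{GN} and (H3), $\|z\|_\infty\lesssim\ep^{1/8}$, which proves the lemma.
\end{proof}

The decisive point in the next lemma is that its constants do not depend on $K$ or $K'$.

\begin{lemma}\label{holder}
On $[0,T]$ we have $\|\theta\|_{C^\alpha(\overline\Omega)}\le C$, where $\alpha>0$ is independent of $K$ and $K'$. Consequently, for each $\eta>0$ there is $C_\eta$, independent of $K$ and $K'$, such that
\begin{equation}\label{sub}
\|\nabla\theta\|_6^2\le\eta\|\theta\|_{W^{2,3}}+C_\eta .
\end{equation}
\end{lemma}

\begin{proof}
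By \eqref{St2} and the definition of $Y$, Lemma \ref{drift} applies to $U=c_p\bar Pu$ with $g=-\av{\Delta\theta}-Y$. It gives
\[
c_p\bar Pu=\nabla\theta-\dv A+b,\qquad\|A\|_\infty\le C,\qquad\|b\|_6\le C(1+\omega).
\]
The function $\varrho=\bar P/\theta$ satisfies $\partial_t\varrho+\dv(\varrho u)=-\varrho r$ and $\varrho\nabla\theta=-\theta\nabla\varrho$. Since $A\in H^1_0$ is antisymmetric,
\[
-\int\varrho\,\dv A\cdot\nabla\varphi=\int A\nabla\varrho\cdot\nabla\varphi
\]
for smooth $\varphi$, and by density for $\varphi\in H^1$. As $u=0$ on $\pO$, we obtain for all $\varphi\in H^1$
\[
\int\partial_t\varrho\,\varphi+\int\frac{\theta I-A}{c_p\bar P}\nabla\varrho\cdot\nabla\varphi
=\int\frac{\varrho\,b}{c_p\bar P}\cdot\nabla\varphi-\int\varrho r\varphi .
\]
The matrix here is bounded by $C$, and its symmetric part is at least $cI$. By Lemma \ref{defect}, $\int_{I_t}\omega^{16}\lesssim\ep$, so this integral is at most $1$ for small $\ep$. Also $\|\varrho(0)\|_{C^{1/2}}\le C$. Lemma \ref{DGN} on $I_t$ gives the H\"older bound for $\varrho$, and hence for $\theta$.

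By extension and mollification, there is $\theta_\eta$ with $\|\theta-\theta_\eta\|_\infty\le\eta$ and $\|\theta_\eta\|_{C^2}\le C_\eta$. Apply the second inequality of \eqref{GN} to $\theta-\theta_\eta$, and rename $\eta$. This gives \eqref{sub}.
\end{proof}

\subsection{Energy estimates for $(\dot u,d,h)$}

\begin{lemma}\label{energy}
There is $K_0$, independent of $K$ and $K'$, such that
\[
E(t)+\int_{I_t}\big(D+\|q\|_3^3\big)\le K_0\qquad\text{on }[0,T].
\]
\end{lemma}

\begin{proof}
Set
\[
\mathcal R=\|Y\|_3+\ep\|W\|_6^2+\ep\|\dot u\|_2+\ep\|q\|_\infty\|h\|_3,\qquad\mathcal X=1+\mathcal R+\|h\|_3 .
\]
By (H2), $\int_{I_t}\|h\|_3^3\lesssim1$. So Lemmas \ref{first} and \ref{defect} give $\int_{I_t}\mathcal R^3\lesssim\ep^{1/4}$, and for small $\ep$,
\begin{equation}\label{Rsmall}
\int_{I_t}\mathcal R^3\le1 .
\end{equation}

\emph{Step 1: elliptic bounds.} By \eqref{heat},
\begin{equation}\label{hlap}
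c_p\bar Ph-\Delta\theta=\dot P+\ep Q-c_p\ep qh .
\end{equation}
By \eqref{Pdot}, the right side has $L^3$ norm at most $C(1+\mathcal R)$. Hence $\|\Delta\theta\|_3\le C\mathcal X$, and then $\|d\|_3\le C\mathcal X$ by the definition of $Y$. Lemma \ref{ell}(iii), \eqref{a0} and \eqref{GN} yield
\begin{equation}\label{X}
\|\theta\|_{W^{2,3}}+\|W\|_3+\|\nabla\theta\|_6^2\le C\mathcal X,\qquad E\le C\mathcal X^2 .
\end{equation}

\emph{Step 2: the energy inequality.} We have
\begin{gather*}
\int\dot P\dv\dot u=\int P(h-d)\big(\dot d+\partial_iu_j\partial_ju_i\big),\\
\frac12\frac d{dt}\int Pd^2=\int Pd\,\dot d+\frac12\int Phd^2 .
\end{gather*}
Add the last identity to \eqref{I2} and \eqref{I3}. All terms containing $\dot d$ cancel. Put $Z=|h|+W$, and note that $|\dot Q|\le CW(|\nabla\dot u|+W^2)$. We get
\[
E'+cD\le C\int\big(Z^3+Z|\nabla\theta||\nabla h|+\ep Z^2W^2\big)+C\ep\big(\|ZW\|_2+\|u\|_2\big)\|\nabla\dot u\|_2 .
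\]
By \eqref{X},
\[
\|Z\|_3^3+\|Z\|_3^2\|\nabla\theta\|_6^2\le C\mathcal X^3,\qquad\ep\|ZW\|_2^2\le\|Z\|_3^2\,\ep\|W\|_6^2\le C\mathcal X^3 .
\]
Young's inequality now gives
\begin{equation}\label{E1}
E'+cD\le C\mathcal X^3 .
\end{equation}

\emph{Step 3: absorption of the cubic term.} Multiply \eqref{hlap} by $h|h|$ and integrate by parts:
\[
c\|h\|_3^3\le2\|h\|_3\|\nabla h\|_2\|\nabla\theta\|_6+C\int_\pO h^2+C(1+\mathcal R)\|h\|_3^2 .
\]
The trace inequality gives $\int_\pO h^2\le C\mathcal X(\|\nabla h\|_2+\mathcal X)$. With \eqref{sub} and \eqref{X}, we obtain
\[
\mathcal X^3\le C\eta^{1/2}\mathcal X^{3/2}\|\nabla h\|_2+C_\eta\mathcal X\|\nabla h\|_2+C(1+\mathcal R)\mathcal X^2 .
\]
By Young's inequality,
\[
\mathcal X^3\le C\eta\|\nabla h\|_2^2+C_\eta(1+\mathcal R^3).
\]
Fix $\eta$ small, and combine this with \eqref{E1} and \eqref{X}. The result is
\begin{equation}\label{E2}
E'+c\big(E+D+\|q\|_3^3\big)\le C(1+\mathcal R^3).
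\end{equation}
By \eqref{Rsmall}, $E(t)\le e^{-ct}E(0)+C$. Integrating \eqref{E2} over $I_t$ bounds the remaining terms.
\end{proof}

\subsection{Bootstrap argument}\label{boot}
Take $K>2K_0$, also larger than the bound for $E(0)$. Then take $K'>M$ larger than twice the sum of the bounds in \eqref{a1} and Lemma \ref{dens}. Finally, choose $\ep_0$ so small that all the preceding lemmas apply.

By \eqref{data} and \eqref{GN}, $\|P(0)-\bar P(0)\|_\infty\le C\ep^{1/4}$. So (H1)--(H3) hold strictly at $t=0$. The quantities in them are continuous in time. If they hold on $[0,T]$, then Lemmas \ref{first}, \ref{dens}, \ref{point} and \ref{energy} show that they hold strictly there. Hence they hold on the whole maximal interval of existence.

Together with \eqref{a1} and \eqref{a2}, this gives \eqref{bound} and the pointwise bounds on that interval. By Lemma \ref{local}, the interval is $[0,\infty)$.

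It remains to prove \eqref{absorb}, so let $\beta>0$. Suppose that $R_k^{-1}\le\Theta\le R_k$ for $t\ge t_k$, starting from $R_0=R$ and $t_0=0$. By \eqref{mass}, for these times
\[
2/R_{k+1}\le\Theta_b\le R_{k+1}/2,\qquad R_{k+1}:=C_mR_k^{1/c_v},
\]
where $C_m$ depends only on $m$, $\theta_b$ and $c_v$. Thus \eqref{zdecay} holds for $t\ge t_k$, with $R_{k+1}$ in the definition of $z$. It gives $\|z\|_2^2\lesssim\ep+e^{-c(t-t_k)}$. For small $\ep$, it follows from \eqref{GN} that $R_{k+1}^{-1}\le\Theta\le R_{k+1}$ for large $t$.

Since $c_v>1$, the sequence $R_k$ converges to $R_\infty=C_m^{c_v/(c_v-1)}$. After a number of steps bounded in terms of $M$, we have $R_k\le2R_\infty$. So for large $t$ the bounds $c\le\rho,\theta,P\le C$ hold with constants depending on $m$ but not on $M$. For $t\ge1$, the constants in \eqref{a1}, Lemma \ref{holder} and \eqref{E2} depend on $M$ only through these pointwise bounds on $I_t$. This proves \eqref{absorb} and completes the proof of Theorem \ref{T1}. \qed

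\section{The proof of Theorem \ref{T2}}
Let $m=P_0\av{\theta_0^{-1}}$ and $\Pi[\theta]=m/\av{\theta^{-1}}$. With the boundary conditions of \eqref{S}, consider the system
\begin{equation}\label{red}
\left\{\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=\frac{\theta}{c_p\Pi[\theta]}\Big(\Delta\theta+\frac{\av{\Delta\theta}}{c_v}\Big)+e_1,\\
&-\mu\Delta u+\nabla\pi=-\Pi[\theta]\,\theta^{-1}\nabla\Phi+e_2,\\
&c_p\Pi[\theta]\dv u=\Delta\theta-\av{\Delta\theta}+e_3 .
\end{aligned}\right.
\end{equation}

Any solution of \eqref{Lim} in the class \eqref{class} solves \eqref{red} with $e_i=0$. Indeed, conservation of mass gives $\Pi=\Pi[\theta]$. The continuity and temperature equations give $c_p\Pi\dv u=\Delta\theta-c_v\Pi'$, and hence $c_v\Pi'=\av{\Delta\theta}$.

The solutions of Theorem \ref{T1} solve \eqref{red} with
\begin{equation}\label{err}
\int_{I_t}\|(e_1,e_2,e_3)\|_2^2\le C\ep .
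\end{equation}
To see this, note that $m=\av{P/\theta}$ implies $|\bar P-\Pi[\theta]|\le C\ep$. Also
\[
\ep\|qh\|_2\le\ep\|q\|_3\|h\|_6\le C\ep^{3/4}\|h\|_{H^1}.
\]
Then \eqref{err} follows from \eqref{hlap}, \eqref{Pdot}, \eqref{St2} and Lemma \ref{defect}.

Now let $(\theta^j,u^j)$, $j=1,2$, be two solutions of \eqref{red} on $[0,T]$, with the same initial temperature and the bounds \eqref{class}. Let $e(t)$ be the sum of the $L^2$ norms of their errors. Put $\vartheta=\theta^1-\theta^2$ and $w=u^1-u^2$. Since $\partial_n\vartheta=-\beta\vartheta$,
\[
\big|\Pi[\theta^1]-\Pi[\theta^2]\big|+|\av{\Delta\vartheta}|+\|\Delta\vartheta\|_{(H^1)^*}\le C\|\vartheta\|_{H^1}.
\]
Lemma \ref{ell}(ii) and \eqref{dual} give
\[
\|w\|_{H^1}\le C(\|\vartheta\|_{H^2}+e),\qquad\|w\|_2\le C(\|\vartheta\|_{H^1}+e).
\]
The difference of the temperature equations is
\[
\partial_t\vartheta-\frac{\theta^1}{c_p\Pi[\theta^1]}\Delta\vartheta=f .
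\]
The functions $u^j$ and $\nabla\theta^j$ are bounded in $L^6$, and $\Delta\theta^j$ is bounded in $L^2$. Hence \eqref{Ag} gives
\begin{align*}
\|f\|_2^2&\le C\big(\|w\|_3^2+\|\nabla\vartheta\|_3^2+\|\vartheta\|_\infty^2+e^2\big)\\
&\le C(\|\vartheta\|_{H^1}+e)(\|\vartheta\|_{H^2}+e).
\end{align*}
Test the equation with $\vartheta-\Delta\vartheta$ and use Lemma \ref{ell}(iii):
\[
\frac d{dt}\Big(\|\vartheta\|_{H^1}^2+\beta\int_\pO\vartheta^2\Big)+c\|\vartheta\|_{H^2}^2\le C\big(\|\vartheta\|_{H^1}^2+e^2\big).
\]
Gronwall's inequality yields
\begin{equation}\label{stab}
\sup_{[0,T]}\|\vartheta\|_{H^1}^2+\int_0^T\big(\|\vartheta\|_{H^2}^2+\|w\|_{H^1}^2\big)\,dt\le C_T\int_0^Te^2\,dt .
\end{equation}

Taking $e=0$ proves uniqueness. By \eqref{err} and \eqref{stab}, the family $(\theta^\ep,u^\ep)$ is Cauchy in these norms as $\ep\to0$, for every $T$. Its limit $(\theta,u)$ inherits the uniform bounds of Theorem \ref{T1}, and it solves \eqref{red} with $e_i=0$.

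Moreover, $P^\ep\to\Pi:=\Pi[\theta]$ and $\rho^\ep\to\Pi/\theta$ uniformly on $[0,T]\times\Omega$. So the continuity equation passes to the limit, and \eqref{Pdot} gives $c_v\Pi'=\av{\Delta\theta}$. The limit therefore solves \eqref{Lim}, and the equations give uniform bounds for $\partial_t\theta$, $q$ and $\Pi'$. Applying \eqref{stab} to $(\theta^\ep,u^\ep)$ and $(\theta,u)$ gives the stated rate. \qed

\end{document}
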